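\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\co}{co}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Root}{\varnothing}
\newcommand{\PhiLin}{\Phi_{\mathrm{Lin}}}
\newcommand{\PhiUTC}{\Phi_{\mathrm{UTC}}}
\newcommand{\mA}{\mathbf A}
\newcommand{\mB}{\mathbf B}

\title{A Short Proof of the Mediator Interpretation of\\
Linear Deviations in Extensive-Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
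\maketitle

\begin{abstract}
\citet{ZFS24} proved that the linear maps from a sequence-form strategy set to
its convex hull are exactly the \emph{untimed communication (UTC) deviations},
which a player carries out by querying a mediator at times of its own choosing.
Their proof normalizes the matrix of a linear map and then completes it to a
solution of a constraint system that describes the player's strategies. We give a
simpler proof, which builds the strategy directly by one induction. It uses no
matrices, normal forms, or duality. It rests on a single elementary fact: an
affine map on a product that vanishes at some point is the sum of its
restrictions to the factors through that point. The proof applies to linear maps
between any two tree-form decision problems.
\end{abstract}

\section{Introduction}

A no-regret learner compares its payoff with what it would have earned by passing
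each of its strategies through a fixed transformation, called a \emph{deviation}.
Each class of deviations gives a notion of regret and a notion of correlated
equilibrium. The class of all \emph{linear} deviations was considered by
\citet{Gordon08}, and \citet{FP23} showed that regret against it can be minimized
efficiently in extensive-form games.

Linearity is an algebraic condition, and it does not say what a deviating player
actually does. \citet{ZFS24} supplied the answer. Suppose that a mediator holds
the recommended strategy. The player may walk down one path of the mediator's
decision tree, asking for the recommendation at each step, and may interleave
these questions with its real moves in any order. The resulting maps are the
\emph{untimed communication (UTC) deviations}.

\begin{theorem*}[\citealp{ZFS24}, Theorem 4.1]
In every tree-form decision problem, a deviation is linear if and only if it is a
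UTC deviation.
\end{theorem*}

This equivalence is what allows those authors to apply counterfactual regret
minimization to linear deviations. It has since been used in work on low-degree
deviations \citep{ZAFS24} and on fast convergence in self-play \citep{PM26}. The
one-stage case is due to \citet{Fujii23}. In the general case, we know of no proof
other than the original.

Our contribution is a simpler proof. The difficulty is to decide, given only a
linear map, when the player should act and what it should ask. We use the
following rule. \emph{Play each action at once with the least probability that the
map ever gives it.} What is then left of that action vanishes on some
recommendation. It is therefore a sum of nonnegative terms, one for each available
query, and these terms tell the player what to ask. The rule becomes an induction
once we ask the player only to stay \emph{below} the given map, instead of
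matching it (Lemma~\ref{lem:main}).

The original proof has five ingredients: a sequence form for decision problems on
directed acyclic graphs, a normal form for nonnegative linear functions, a
recursive definition of two auxiliary matrices, a calculation with a fully mixed
strategy, and an extremal argument for nonnegativity. The induction replaces all
five. Appendix~\ref{app:relation} compares the proofs and records what we owe to
earlier work.

\section{Preliminaries}

We adopt the model of \citet{ZFS24}, and add notation for subtrees.

\subsection{Tree-Form Decision Making}

A \emph{tree-form decision problem} is a finite rooted tree whose levels consist
alternately of \emph{sequences} $\sigma\in\Sigma$ and \emph{decision points}
$j\in\J$, starting from the root sequence $\Root$. The children of $\sigma$ form
a possibly empty set $C_\sigma$, from which the environment chooses. The children
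of $j$ are the sequences $ja$, where the player chooses $a$ from a nonempty action
set $A_j$. We write $p_s$ for the parent of a node $s$.

A \emph{flow at $s$} is a nonnegative vector $x$, indexed by the sequences in the
subtree rooted at $s$, such that $x(p_j)=\sum_{a\in A_j}x(ja)$ for every decision
point $j$ strictly below $s$. Its \emph{mass} $|x|$ is $x(s)$ if $s$ is a
sequence, and $\sum_{a\in A_s}x(sa)$ if $s$ is a decision point. Let $\K_s$ be the
cone of flows at $s$. Three facts are immediate.
\begin{itemize}
\item A flow at $\sigma$ restricts to a flow of the same mass at each
$j\in C_\sigma$.
\item A flow at $j$ is an arbitrary tuple of flows, one at each $ja$, and its mass
is the sum of theirs.
\item The only flow of mass zero is $0$.
\end{itemize}
The (sequence-form) \emph{pure strategies at $s$} are the $0/1$ flows of mass one.
The set of pure strategies at the root is $\X$. Its convex hull $\co\X$ is the set
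of all flows of mass one at the root \citep{Romanovskii62,Stengel96}.

\subsection{Linear Deviations}

We allow the recommendation to come from a second tree-form decision problem,
whose pure strategies form the set $\Y$. The theorem in the introduction is the
case $\Y=\X$. The letters $\tau,k,b$ will denote sequences, decision points, and
actions of this second tree. We write $\Y_t$ for the pure strategies at its node
$t$, and $y_t$ for the restriction of a vector $y$ to the subtree at $t$. Then
\[
\Y_\tau=\prod_{k\in C_\tau}\Y_k
\qquad\text{and}\qquad
\Y_k=\bigsqcup_{b\in A_k}\Y_{kb},
\]
where on the left we omit the constant coordinate $y(\tau)=1$, and on the right we
pad with zeros.

A map on $\Y_t$ is \emph{linear} if it is the restriction of a linear map. Since
the mass equals one throughout $\Y_t$, every affine map on $\Y_t$ is linear. The
set of \emph{linear deviations}, $\PhiLin$, consists of all linear maps
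$\Y\to\co\X$.

\section{Mediators and UTC Deviations}\label{sec:utc}

A mediator holds $y\in\Y$, and a \emph{deviator} moves through both trees at once.

\begin{definition}[\citealp{ZFS24}]
The \emph{UTC decision problem} starts at $(\Root,\Root)$ and proceeds as follows.
\begin{enumerate}
\item At $(\sigma,\tau)$, the environment reveals some $j\in C_\sigma$, leading to
$(j,\tau)$. Play ends if $C_\sigma$ is empty.
\item At $(j,\tau)$, the deviator either \emph{plays} some $a\in A_j$, leading to
$(ja,\tau)$, or \emph{queries} some $k\in C_\tau$, leading to $(j,k)$.
\item At $(j,k)$, the mediator answers with the action $b$ for which $y(kb)=1$,
leading to $(j,kb)$.
\end{enumerate}
A mixed strategy of the deviator induces a map $\psi:\Y\to\co\X$. Here
$\psi(y)(\sigma)$ is the probability that the deviator plays its way to $\sigma$
when the mediator holds $y$ and the environment follows the path to $\sigma$.
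These maps are the \emph{UTC deviations}, and $\PhiUTC$ is the set of them.
\end{definition}

The same definition makes sense from any starting node $(s,\tau)$ with
$s\in\Sigma\cup\J$ and a mediator holding $y\in\Y_\tau$. Let $\Phi(s,\tau)$ be the
resulting set of maps $\Y_\tau\to\K_s$. It is nonempty and convex, its members take
values of mass one, and $\PhiUTC=\Phi(\Root,\Root)$.

Specifying a first step and then a continuation gives three ways to build
deviations.\footnote{Mixed continuations are sampled independently. It does not
matter whether a strategy may depend on the path by which a node was reached.
Indeed, two paths consistent with one pure strategy first differ at a move of the
environment or the mediator. From then on they lie in disjoint subtrees of one of
the two trees, so they never meet again.\label{fn:paths}}
\begin{description}
\item[Observe.] Given $\psi_j\in\Phi(j,\tau)$ for each $j\in C_\sigma$, follow
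$\psi_j$ on seeing $j$. This gives the map
$y\mapsto(1,(\psi_j(y))_{j\in C_\sigma})$ in $\Phi(\sigma,\tau)$.
\item[Play.] Given $\psi_a\in\Phi(ja,\tau)$, play $a$ and then follow $\psi_a$.
This gives $\psi_a$, padded with zeros, in $\Phi(j,\tau)$.
\item[Query.] Given $k\in C_\tau$ and $\psi_b\in\Phi(j,kb)$ for each $b\in A_k$,
query $k$ and follow $\psi_b$ on hearing $b$. This gives the map
$y\mapsto\psi_b(y_{kb})$, where $b$ is the answer, in $\Phi(j,\tau)$.
\end{description}
Each continuation starts at a pair whose two subtrees have fewer nodes in total.
Our inductions are on this number.

\section{Equivalence between UTC and Linear Deviations}

We begin with the easy inclusion.

\begin{lemma}\label{lem:linear}
Every map in $\Phi(s,\tau)$ is linear.
\end{lemma}
\begin{proof}
It suffices to treat pure strategies, and each of these is built from pure
continuations by one of the three constructions. Observe and Play clearly preserve
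linearity. For Query, extend each $\psi_b$ to a linear map $L_b$. The new map is
$y\mapsto\sum_b L_b(y_{kb})$, because $y_{kb}=0$ unless $b$ is the answer.
\end{proof}

\begin{theorem}\label{th:main}
For any two tree-form decision problems, $\PhiUTC=\PhiLin$.
\end{theorem}

For a map $f$ from a set of pure strategies to flows, let
\[
\mu(f):=\min_y|f(y)|
\]
be the mass that $f$ guarantees. We show that a deviator can account for all of
this mass. Inequalities between maps are meant in every coordinate and at every
input.

\begin{lemma}\label{lem:main}
For every linear $f:\Y_\tau\to\K_s$ there is a $\psi\in\Phi(s,\tau)$ with
$\mu(f)\,\psi\le f$.
\end{lemma}
\begin{proof}
We use induction, and assume $\mu(f)>0$, since otherwise any $\psi$ will do.

Suppose that $s$ is a sequence. For each $j\in C_s$, the part of $f$ at $j$ has the
same mass as $f$. Apply the induction hypothesis to each part and combine the
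results by Observe. At the one remaining coordinate, $s$, the required inequality
is $\mu(f)\le|f(y)|$.

Now suppose that $s=j$ is a decision point, and write $f=(f_a)_{a\in A_j}$ with
$f_a:\Y_\tau\to\K_{ja}$.

\emph{Subtract.} By induction, there are $\psi_a\in\Phi(ja,\tau)$ with
\[
r_a:=f_a-\mu(f_a)\,\psi_a\ge0 .
\]
The remainder $r_a$ is linear by Lemma~\ref{lem:linear}, and its values are flows
of mass $|f_a(y)|-\mu(f_a)$. So $r_a(z^a)=0$ for any $z^a\in\Y_\tau$ that minimizes
$|f_a|$. Fix such a $z^a$ for each $a$.

\emph{Split.} Let $(w,z^a_{-k})\in\Y_\tau$ denote $z^a$ with its $k$th factor
replaced by $w\in\Y_k$. For $y\in\Y_\tau$, applying $r_a$ to the identity
$y-z^a=\sum_{k\in C_\tau}\bigl((y_k,z^a_{-k})-z^a\bigr)$ gives
\[
r_a(y)=\sum_{k\in C_\tau}r_a(y_k,z^a_{-k}).
\]
Define linear maps $g_k:\Y_k\to\K_j$ by
$g_k(w):=\bigl(r_a(w,z^a_{-k})\bigr)_{a\in A_j}$. Let $\chi_a\in\Phi(j,\tau)$ be
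obtained from $\psi_a$ by Play. Then
\begin{equation}\label{eq:split}
f(y)=\sum_{a\in A_j}\mu(f_a)\,\chi_a(y)+\sum_{k\in C_\tau}g_k(y_k).
\end{equation}
The factors $y_k$ vary independently, so taking masses and minimizing yields
\begin{equation}\label{eq:mass}
\mu(f)=\sum_{a\in A_j}\mu(f_a)+\sum_{k\in C_\tau}\mu(g_k).
\end{equation}

\emph{Ask.} The restriction of $g_k$ to each $\Y_{kb}$ guarantees mass at least
$\mu(g_k)$. Apply the induction hypothesis to it at $(j,kb)$, and combine the
results over $b$ by Query. This gives $\chi_k\in\Phi(j,\tau)$ with
$\mu(g_k)\,\chi_k(y)\le g_k(y_k)$ for all $y$. Finally, set
\[
\psi:=\sum_{a\in A_j}\frac{\mu(f_a)}{\mu(f)}\,\chi_a
     +\sum_{k\in C_\tau}\frac{\mu(g_k)}{\mu(f)}\,\chi_k .
\]
By \eqref{eq:mass} this is a convex combination, so $\psi\in\Phi(j,\tau)$. By
\eqref{eq:split}, $\mu(f)\,\psi\le f$.
\end{proof}

No separate base case is needed, since the argument remains valid when $C_s$ or
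$C_\tau$ is empty.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lem:linear} gives $\PhiUTC\subseteq\PhiLin$. If $\phi\in\PhiLin$, then
$\mu(\phi)=1$, so Lemma~\ref{lem:main} gives $\psi\in\PhiUTC$ with $\psi\le\phi$.
For every $y$, the difference $\phi(y)-\psi(y)$ is a flow of mass zero. Hence
$\phi=\psi$.
\end{proof}

\section{Example}

Let the mediator's tree have two binary decision points $k$ and $\ell$, both
children of the root, with recommendations $u,v\in\{0,1\}$. Let the player choose
between $a$ and $a'$ at a decision point $j$ and, after $a$, between $c$ and $c'$
at a decision point $j'$. In the coordinates $(ja,\,ja',\,j'c,\,j'c')$, consider
\[
\phi(u,v)=\tfrac12\,(1+u,\ 1-u,\ u+v,\ 1-v).
\]
At $j$, the action $a$ is guaranteed mass $\frac12$ and $a'$ is guaranteed none.
So with probability $\frac12$ the deviator plays $a$ without asking anything.

The inductive call for $a$ reaches $j'$, where the two components $(u+v)/2$ and
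$(1-v)/2$ already vanish somewhere, for instance at $(0,0)$ and $(0,1)$
respectively. Splitting at these points gives $g_k(u)=\frac12(u,0)$ and
$g_\ell(v)=\frac12(v,1-v)$, which guarantee masses $0$ and $\frac12$. The deviator
therefore queries $\ell$, and plays $c$ exactly when $v=1$.

Back at $j$, the remainder is $\frac12(u,1-u,u,0)$, which depends only on $u$. So
with the other probability $\frac12$ the deviator begins by querying $k$. It plays
$a$ and then $c$ if $u=1$, and plays $a'$ otherwise. Indeed,
\[
\phi(u,v)=\tfrac12\,(1,\ 0,\ v,\ 1-v)+\tfrac12\,(u,\ 1-u,\ u,\ 0).
\]

In general the subtraction must come before the split. For instance, the identity
map $(1,u,1-u,v,1-v)$ on the mediator's tree is not a sum $g(u)+h(v)$ of flows.
The last two entries of $g(u)$ would be at most $v$ and $1-v$ for both values of
$v$, forcing $g=0$, and likewise $h=0$.

\section{Conclusion and Future Research}

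We have derived the equivalence of linear and UTC deviations from one statement: a
linear map into flows lies above a UTC deviation scaled by the map's least mass.
We close with two questions about the reach of this argument.
\begin{enumerate}
\item \citet{ZAFS24} relate deviations with several mediators to low-degree
polynomial deviations. Does a version of Lemma~\ref{lem:main} that loses some mass
give a quantitative comparison between these classes?
\item The split uses the fact that the mediator's choices at sibling decision
points are independent. For which other strategy polytopes do linear maps have a
description in terms of queries?
\end{enumerate}

\appendix

\section{Discussion}

Nothing in this appendix is needed for Theorem~\ref{th:main}. That theorem already
includes the extension to two different trees in \citet[Theorem A.2]{ZFS24}. We
recover two more of their structural results, and then compare the proofs.

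\subsection{Extreme Points}

\begin{corollary}[\citealp{ZFS24}, Corollary A.1]
The extreme points of $\PhiLin$ are the linear maps that send $\Y$ into $\X$.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:main}, $\PhiLin$ is the convex hull of the deviations induced
by pure strategies, and these send $\Y$ into $\X$. Conversely, a map with all
entries in $\{0,1\}$ is extreme among maps with entries in $[0,1]$.
\end{proof}

\subsection{The Matrix Representation}

The algorithms of \citet{ZFS24} work with nonnegative matrices $\mA$ and $\mB$,
indexed by pairs $(\sigma,\tau)$ and $(j,k)$ respectively, such that
$\mA(\Root,\Root)=1$, $\mA(\Root,\tau)=0$ for $\tau\ne\Root$, and
\begin{equation}\label{eq:system}
\mA(p_j,\tau)+\mB(j,p_\tau)
=\sum_{a\in A_j}\mA(ja,\tau)+\sum_{k\in C_\tau}\mB(j,k)
\qquad\text{for all }j,\tau.
\end{equation}
The term $\mB(j,p_\Root)$ is read as zero.

\begin{corollary}[\citealp{ZFS24}]
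$\PhiLin$ is the set of maps $y\mapsto\mA y$ arising from such pairs $(\mA,\mB)$.
\end{corollary}
\begin{proof}
Given such a pair and $y\in\Y$, multiply \eqref{eq:system} by $y(\tau)$ and sum
over $\tau$. The $\mB$ terms cancel because $\sum_b y(kb)=y(p_k)$. Thus $\mA y$ is a
flow of mass one, so it lies in $\co\X$.

For the converse, by Theorem~\ref{th:main} and convexity it suffices to represent
a deviation $\psi$ induced by a pure strategy. Let $\mA$ and $\mB$ indicate which
nodes are reachable under that strategy. Each node is reached along at most one
path (Footnote~\ref{fn:paths}), so both sides of \eqref{eq:system} indicate
whether $(j,\tau)$ is reachable. The mediator's answers along the path to a
reachable $(\sigma,\tau)$ agree with $y$ exactly when $y(\tau)=1$. Against a fixed
$y$, the deviator arrives at $\sigma$ with at most one $\tau$. Hence
$\psi(y)=\mA y$.
\end{proof}

\subsection{Relation between Our Proof and Earlier Work}\label{app:relation}

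The theorem and the UTC decision problem are due to \citet{ZFS24}. Their proof and
ours differ as follows.
\begin{itemize}
\item They construct a solution of \eqref{eq:system}, and pass from solutions to
mixed strategies through the sequence form for directed acyclic graphs of
\citet{ZFS23}. We construct the mixed strategy itself, so this passage is not
needed.
\item They normalize each row of the matrix separately, by subtracting the least
coefficient at every decision point of the mediator (their Lemma D.1). They must
then show that the rows fit together. This is the purpose of their auxiliary
matrices, their calculation with a fully mixed strategy, and their extremal
argument (their Lemma D.2). Our subtraction step is indebted to that
normalization. However, we subtract an entire deviation, so every remainder is
again a flow and there is no compatibility left to verify.
\item Their proof yields explicit recurrences for $(\mA,\mB)$. We make no claim
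about the running time of our recursion, and we do not alter their learning
algorithm or its analysis.
\end{itemize}

Induction over the products and convex hulls that make up a sequence-form polytope
was used by \citet{FP23} to describe its linear maps by linear constraints. The
identity behind our split is elementary, and we claim no novelty for it. When both
trees have a single layer of decision points, the theorem concerns affine maps
between products of simplices. That case appears in \citet[Appendix C]{Fujii23},
and it has a counterpart in generalized probabilistic theories \citep{Barrett07}.
Programs that either produce an output or query their input are familiar in
semantics as sequential algorithms \citep[see][]{Curien05}. What we add is the
inductive statement of Lemma~\ref{lem:main} and its proof by subtracting and
splitting.

\end{document}
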